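\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\mathrm{SL}}
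\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sw}{\mathsf s}
\allowdisplaybreaks[2]
\title[Nonlinear Twists of the Shintani Zeta Function]{An Explicit Formula for the Nonlinearly Twisted Shintani Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the discriminants of cubic rings detect the Laplace spectrum
of a modular curve. If $h(m)$ counts the cubic rings of discriminant $m$,
the series $\sum h(m)\sin(2\pi\sqrt m)m^{-s}$ continues to $\Re s>1/3$. It
has infinitely many poles there, all of the form $1/2+it/3$ with $1/4+t^2$
the eigenvalue of a Maass cusp form. The smoothed cosine sum has an explicit
main term of order $X^{2/3}\log X$ and a square-root error. Over every number
field we prove an expansion with error $O(X^{1/2+\theta/3+\epsilon})$, where
$\theta=7/64$ is the exponent towards Selberg's conjecture.
\end{abstract}
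\maketitle

\section{Conventions and the main theorems}\label{sec:statement}

\subsection{Binary cubic forms}
Fix a number field $k$ of degree $n$ with ring of integers $\OO$, and put
$k_\infty=k\otimes\R$. A point $x=(a,b,c,d)$ of affine four-space $V$ stands
for the form
\[
 F_x(z_1,z_2)=az_1^3+3bz_1^2z_2+3cz_1z_2^2+dz_2^3 .
\]
The group $G=\SL_2$ acts by $F_{gx}(z)=F_x(zg)$ and preserves
\[
 \Delta(x)=a^2d^2-6abcd-3b^2c^2+4ac^3+4b^3d .
\]
The usual discriminant of $F_x$ is $-27\Delta(x)$. Put $\Gamma=\SL_2(\OO)$,
and let $\beta$ be a $\Gamma$-invariant function on $V_\OO$ which is periodic
modulo some nonzero ideal. For $0\ne D\in\OO$ the weighted class number is
\[
 h_\beta(D)=\sum_{x\in\Gamma\backslash V_\OO,\ \Delta(x)=D}
      \frac{\beta(x)}{|\Gamma_x|}.
\]

For a nonzero rational integer $m$ put $h(m)=\sum_R2/|\operatorname{Aut}R|$,
where $R$ runs over the cubic rings of discriminant $m$. These numbers are
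the coefficients of Shintani's zeta functions. If $m>1$ is a fundamental
discriminant, then $h(m)$ is the order of the $3$-torsion subgroup of the
class group of $\Q(\sqrt m)$. For $k=\Q$ and $\beta=1$, the Ohno--Nakagawa
theorem \cite{Nakagawa} states that
\begin{equation}\label{eq:ON}
 h_1(m)=3h(m)\qquad(m>0).
\end{equation}

Our subject is the twist of these class numbers by an additive character of
the square root of the discriminant. Write $e(y)=e^{2\pi iy}$. For
$W\in C_c^\infty(0,\infty)$ put
$\widetilde W(s)=\int_0^\infty W(y)y^{s-1}\,dy$. Let $\chi_{-3}$ be the
nontrivial Dirichlet character modulo $3$.

\begin{theorem}\label{thm:main}
There are a discrete set $\cT=-\cT\subset\R\setminus\{0\}$ and nonzero
complex numbers $c(t)$, $t\in\cT$, such that the following hold for all
$W\in C_c^\infty(0,\infty)$, $\epsilon>0$ and $X\ge2$.
\begin{enumerate}[(i)]
\item For each $t\in\cT$ the number $1/4+t^2$ is the Laplace eigenvalue of a
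Maass cusp form on $\Gamma(6)$, and
\[
 \sum_{m\ge1}h(m)\sin(2\pi\sqrt m)\,W\Bigl(\frac mX\Bigr)
 =\sum_{t\in\cT}c(t)\,\widetilde W\Bigl(\frac12+\frac{it}3\Bigr)
   X^{\frac12+\frac{it}3}+O(X^{\frac13+\epsilon}).
\]
The sum over $\cT$ converges absolutely.
\item The set $\cT$ meets $[U,U+U^{1/2+\epsilon}]$ for all sufficiently
large $U$.
\item There is a constant $C'(W)$ such that
\[
 \sum_{m\ge1}h(m)\cos(2\pi\sqrt m)\,W\Bigl(\frac mX\Bigr)
 =\Bigl(C\,\widetilde W\bigl(\tfrac23\bigr)\log X+C'(W)\Bigr)X^{\frac23}
  +O(X^{\frac12+\epsilon}),
\]
where
\[
 C=\frac{2\,\Gamma(1/3)^2}{45\,(4\pi)^{2/3}}\,
   \frac{L(1,\chi_{-3})}{L(2,\chi_{-3})}.
\]
\end{enumerate}
The implied constants depend on $W$ and $\epsilon$.
\end{theorem}

The set $\cT$ is described in \S\ref{sec:cuspidal}: it consists of the
spectral parameters that occur in a certain theta function.

\begin{remark}\label{rem:Dirichlet}
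For coefficients $a_m$ of polynomial growth and $\Re s$ large,
\begin{equation}\label{eq:Mellin}
 \int_0^\infty\Bigl(\sum_ma_mW(m/X)\Bigr)X^{-s}\,\frac{dX}X
 =\widetilde W(s)\sum_ma_mm^{-s}.
\end{equation}
Since $W$ is arbitrary, part (i) continues
$\sum h(m)\sin(2\pi\sqrt m)m^{-s}$ meromorphically to $\Re s>1/3$. Its poles
there are exactly the points $1/2+it/3$, $t\in\cT$. They are simple, with
residue $c(t)$. None is real, so Landau's oscillation theorem gives
\[
 \sum_{m\le X}h(m)\sin(2\pi\sqrt m)=\Omega_\pm(X^{1/2}).
\]
\end{remark}

The second theorem allows any base field, congruence weight and rational
frequency. Let $\theta$ be an admissible exponent towards the Selberg
eigenvalue conjecture over $k$, in the sense of \S\ref{subsec:mixing}. One
may take $\theta=7/64$, and the conjecture asserts that one may take
$\theta=0$.

\begin{theorem}\label{thm:fields}
Let $\alpha\in k^\times$ and $w\in C_c^\infty(k_\infty^\times)$. There are
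polynomials $P_0,\dots,P_{n-1}$ such that, for $X\ge2$ and $\epsilon>0$,
\begin{multline*}
 \sum_{0\ne D\in\OO}h_\beta(D)\sum_{\sigma\in k_\infty,\ \sigma^2=D}
   e\bigl(\Tr(\alpha\sigma)\bigr)\,w\bigl(X^{-1/(2n)}\sigma\bigr)\\
 =\sum_{j=0}^{n-1}X^{\frac23-\frac j{6n}}P_j(\log X)
   +O\bigl(X^{\frac12+\frac\theta3+\epsilon}\bigr).
\end{multline*}
The polynomials depend on $k,\beta,\alpha,w$, and the implied constant on
these data and $\epsilon$.
\end{theorem}

\begin{remark}
The sum in Theorem~\ref{thm:fields} runs over discriminants of norm about
$X$, and the unconditional exponent $103/192$ does not depend on $k$.
Negative discriminants over $\Q$ are included: if $\beta$ is the indicator
function of the condition $3\mid a$, $3\mid d$, then $h_\beta(3m)=h(-m)$ for
$m>0$.
\end{remark}

\begin{remark}
Both theorems concern forms, or rings, subject to finitely many congruence
conditions. We do not sieve down to maximal orders, and we claim no
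uniformity in $\alpha$. The only coefficient of the $P_j$ that we evaluate
is the constant $C$.
\end{remark}

\subsection{Overview}
The series $\sum h(\pm m)m^{-s}$ were continued to the plane by Shintani
\cite{Shintani}, and over number fields by Wright \cite{Wright}. They satisfy
functional equations of degree four, and Hough--Lee \cite{HL} proved that
they obey a subconvex bound. Maass forms entered the subject with Hough
\cite{Hough}, who weighted each class by the value of a cusp form at its
shape. Lee and Takloo-Bighash \cite{LT,LT2} continued the corresponding
adelic integrals over any number field, and \cite{LT} was our starting point.
In those works the automorphic form is part of the definition of the zeta
function. In Theorem~\ref{thm:main} the left side involves class numbers
alone, and the cusp forms appear only in the answer.

Kaczorowski and Perelli \cite{KP1} determined the analytic behavior of the
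twist by $e(\alpha m^\lambda)$ of an $L$-function of degree $d$ when
$\lambda\le1/d$. For larger $\lambda$ the functional equation transforms one
twist into another \cite{KP2}. The exponent $2/d$, which is ours, is the fixed
point of this transformation: the dual sum has the same shape and length as
the original. Even the Lindel\"of hypothesis, inserted in the Mellin
integral, would bound the sums of Theorem~\ref{thm:main} only by
$X^{3/4+\epsilon}$. The nearest precedent we know for part (i) is Motohashi's
explicit formula \cite{Motohashi} for the fourth moment of $\zeta$. That
moment is an oscillatory average of the degree-four function $\zeta^4$, and
its fluctuations are likewise governed by Maass forms.

The proof starts from the theta series $\sum_x\beta(x)\Phi(g^{-1}x)$ of
\cite{Wright,LT}. Since $V$ is symplectic, we may read $\Phi$ as the Weyl
symbol of an operator, and the series then factors into two theta functions
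of the Weil representation. When $\Phi$ oscillates like $e(\alpha(ad-3bc))$,
one factor is translated along the geodesic flow, while the orbital integrals
of $\Phi$ oscillate like $e(\alpha\sqrt\Delta)$. The exponential sum thus
becomes a matrix coefficient.

Several ingredients are borrowed. The restriction of the Weil representation
along the symmetric cube is the kernel used by Ginzburg--Rallis--Soudry
\cite{GRS} and Mao--Rallis \cite{MR} to detect the cubic Shimura lift. The
recent preprint \cite{CES} uses its Whittaker coefficients to study sums of
cubic exponential sums. We expand matrix coefficients by Ratner's
differential equation \cite{Ratner}, and the spectral gap over $k$ is that of
Blomer--Brumley \cite{BB}.

Section~\ref{sec:theta} factors the theta series, and
Section~\ref{sec:unfold} unfolds it against oscillating test functions.
Theorem~\ref{thm:fields} is proved in Section~\ref{sec:casimir}. We then
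specialize to $\Q$ in Section~\ref{sec:rational}, treat the sine sum in
Section~\ref{sec:cuspidal}, and compute $C$ in Section~\ref{sec:eisenstein}.

\section*{Notation}

We write $\A=k_\infty\times\A_f$ for the adeles and $G_\infty=\SL_2(k_\infty)$.
Additive Haar measures give volume one to $\widehat\OO$ and to $k_\infty/\OO$.
The module of $k_\infty$ is $|\cdot|$. A positive real number $T$ is embedded
diagonally in $k_\infty$, so that $|T|=T^n$. We let $\psi$ be the character
of $\A/k$ equal to $e(\Tr(\alpha y))$ on $k_\infty$. Put
\[
 a(T)=\begin{pmatrix}T&0\\0&T^{-1}\end{pmatrix},\qquad
 n(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad
 \sw=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

Split $x=(p,\xi)$ with $p=(a,b)$ and $\xi=(c,d)$, and set
\[
 Q(x)=\langle p,\xi\rangle=ad-3bc,\qquad \tau*(a,b)=(\tau^3a,\tau b).
\]

The complexified Lie algebra of $G_\infty$ is a sum of copies of
$\mathfrak{sl}_2(\C)$ indexed by the embeddings $j:k\to\C$. The $j$th copy
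has its standard basis $H_j,N_{+,j},N_{-,j}$, with $N_{-,j}$ lower triangular,
and its Casimir element
\[
 \cC_j=H_j^2+2H_j+4N_{-,j}N_{+,j}.
\]
If a linear functional $\ell$ satisfies $\ell\circ N_{-,j}=0$ and
$\ell\circ H_j=\lambda\ell$, then
\begin{equation}\label{eq:casimir}
 \ell\circ\cC_j=\lambda(\lambda+2)\,\ell .
\end{equation}
For $k=\Q$ we omit $j$. Then $\cC$ acts by $-1-4t^2$ on a Maass form of
eigenvalue $1/4+t^2$, and by $(l-1)^2-1$ on the discrete series of weight $l$.

The symbol $\cS$ denotes a Schwartz--Bruhat space, and $q$ a continuous
seminorm on it which may change from line to line. A \emph{smooth family} of
functions on a manifold is a family $(f_\tau)_{0\le\tau\le\tau_0}$ which is
jointly smooth and supported in a fixed compact set. We decrease $\tau_0$
whenever convenient, and we always take $\tau=1/T$.

\section{The theta kernel and its growth}\label{sec:theta}

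\subsection{The Weil representation}
The alternating form $\langle p,\xi'\rangle-\langle p',\xi\rangle$ on $V$ is
$G$-invariant, so $G$ maps to $\mathrm{Sp}_4$. For a Schwartz--Bruhat function
$\Phi$ on $V_\A$, $V_{\A_f}$ or $V_{k_\infty}$, define
\begin{equation}\label{eq:kernel}
 K_\Phi(u,v)=\int\Phi(u+v,\xi)\,\psi(\langle v-u,\xi\rangle)\,d\xi .
\end{equation}
In the variables $2u,2v$ this is the kernel of the operator with Weyl symbol
$\Phi$, for the character $\psi(-y/2)$. Let $\omega$ be the associated Weil
representation on $\cS(\A^2)$. The map $G\to\mathrm{Sp}_4$ has the even Dynkin
index $3^2+1^2$, so the metaplectic cover splits over $G_\A$; see \cite{BD}
and \cite[Section~2]{CES}. As $G_k$ is perfect, this splitting agrees with
Weil's on $G_k$. Hence $\omega$ is a factorizable unitary representation of
$G_\A$, and by \cite{Weil} (see also \cite{Folland})
\begin{align}
 K_{\Phi\circ g^{-1}}&=(\omega(g)\otimes\overline\omega(g))K_\Phi,
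   \label{eq:covariance}\\
 \sum_{u\in k^2}(\omega(\gamma)\phi)(u)&=\sum_{u\in k^2}\phi(u)
   \qquad(\gamma\in G_k).\label{eq:automorphy}
\end{align}

We need three formulas on $\cS(k_\infty^2)$. One has
\begin{gather*}
 a(T)x=(T^3a,Tb,T^{-1}c,T^{-3}d),\qquad \sw x=(d,-c,b,-a),\\
 n(y)x=(a,\ b+ay,\ c+2by+ay^2,\ d+3cy+3by^2+ay^3).
\end{gather*}
Consequently $Q(n(y)x)=Q(x)-2R_y(a,b)$, where
\[
 R_y(a,b)=a^2y^3+3aby^2+3b^2y=\frac{(b+ay)^3-b^3}a .
\]
The Schr\"odinger model therefore takes the following form, as one checks by
substitution in \eqref{eq:kernel} and \eqref{eq:covariance}:
\begin{align}
 \omega(a(T))\phi(u)&=|T|^{-2}\phi(T^{-1}*u),\label{eq:torus}\\
 \omega(n(-y))\phi(a,b)&=\psi(-2R_y(a,b))\,\phi(a,b+ay),\label{eq:unipotent}\\
 \omega(\sw)&=c_0\cF,\qquad
 \cF\phi(v)=\int\phi(u)\psi(-2u_1v_1-6u_2v_2)\,du.\label{eq:weyl}
\end{align}
Here $T$ lies in the identity component of $k_\infty^\times$, and $c_0$ is a
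nonzero constant.

\subsection{Theta functions}
For $\phi_f\in\cS(\A_f^2)$, $\phi\in\cS(k_\infty^2)$ and $g\in G_\infty$ put
\[
 \Theta(g;\phi_f,\phi)=\sum_{u\in k^2}\phi_f(u)\,(\omega(g)\phi)(u).
\]
By \eqref{eq:automorphy} this is left invariant under a congruence subgroup
$\Gamma'$ depending only on $\phi_f$.

Extend $\beta$ to a locally constant function on $V_{\A_f}$ supported on
$V_{\widehat\OO}$, and let $K_\beta$ be its transform \eqref{eq:kernel}. For
$K\in\cS(k_\infty^2\times k_\infty^2)$ put
\[
 \Xi_K(g_1,g_2)=\sum_{u,v\in k^2}K_\beta(u,v)\,
   \bigl((\omega(g_1)\otimes\overline\omega(g_2))K\bigr)(u,v).
\]
This function is invariant under the diagonal action of $\Gamma$. If
$K=\phi_1\otimes\overline{\phi_2}$, it is a finite sum of products
$\Theta(g_1;\phi_f,\phi_1)\overline{\Theta(g_2;\phi_f',\phi_2)}$.

\begin{lemma}\label{lem:factor}
For $\Phi\in\cS(V_{k_\infty})$ and $g\in G_\infty$,
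\[
 \sum_{x\in V_\OO}\beta(x)\Phi(g^{-1}x)=\Xi_{K_\Phi}(g,g).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:covariance} we may take $g=1$. Apply adelic Poisson summation to
$\beta\otimes\Phi$ in the variable $\xi$, and note that
$(u,v)\mapsto(u+v,v-u)$ is a bijection of $k^4$.
\end{proof}

By reduction theory, every point of $\Gamma'\backslash G_\infty$ has a
representative
\begin{equation}\label{eq:siegel}
 g=\gamma\,a(t)\,g_0,\qquad 0<t\le1,
\end{equation}
with $\gamma$ in a fixed finite subset of $G_k$ and $g_0$ in a fixed compact
set. Call $\phi$ \emph{flat} if $(\omega(g)\phi)(0)=0$ for every
$g\in G_\infty$.

\begin{lemma}\label{lem:flat}
For $g$ as in \eqref{eq:siegel} we have
$\Theta(g;\phi_f,\phi)\ll t^{-2n}q(\phi)$. If $\phi$ is flat, then
$\Theta(g;\phi_f,\phi)\ll_A t^Aq(\phi)$ for every $A$, and the same holds for
each right derivative. Odd functions are flat, and so is $\cC_j\phi$ for
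every $\phi$ and $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:automorphy}, the factor $\gamma$ only replaces $\phi_f$ by
another function $\phi_f'$. By \eqref{eq:torus} the theta function equals
\[
 t^{-2n}\sum_u\phi_f'(u)\,(\omega(g_0)\phi)(t^{-1}*u).
\]
The variable $u$ ranges over a lattice, so the terms with $u\ne0$ contribute
$O(t^Aq(\phi))$. The term $u=0$ vanishes when $\phi$ is flat. Flatness is
preserved by the Lie algebra, which gives the bound for derivatives.

The operators $\omega(g)$ preserve parity, so odd functions are flat. By
\eqref{eq:torus} and \eqref{eq:unipotent}, evaluation at $0$ satisfies
\eqref{eq:casimir} with $\lambda=-2$. It therefore kills
$\cC_j\omega(g)\phi=\omega(g)\cC_j\phi$.
\end{proof}

\subsection{Mixing}\label{subsec:mixing}
Parametrize the complementary series of $\SL_2(k_v)$, $v\mid\infty$, by
$(0,1/2)$, with the trivial representation at $1/2$. We say that $\theta$ is
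admissible if no parameter exceeding $\theta$ occurs in the orthogonal
complement of the constants in $L^2(\Gamma'\backslash G_\infty)$, for any
congruence subgroup $\Gamma'$. By \cite[Theorem~1]{BB}, $7/64$ is admissible.
For smooth vectors $f_1,f_2$ in this complement one then has
\begin{equation}\label{eq:decay}
 \int_{\Gamma'\backslash G_\infty}f_1(ga(T))\overline{f_2(g)}\,dg
 \ll_\epsilon T^{-n(1-2\theta)+\epsilon}\,\|f_1\|_{\rm Sob}\|f_2\|_{\rm Sob}
 \qquad(T\ge1),
\end{equation}
with $L^2$-Sobolev norms of fixed order; see \cite[Section~9.1]{Venkatesh}.
In a tempered representation the same bound holds with $\theta=0$ \cite{CHH}.

Whenever the integral converges absolutely, put
\[
 I(K,T)=\int_{\Gamma\backslash G_\infty}\Xi_K(ga(T),g)\,dg .
\]

\begin{proposition}\label{prop:mixing}
For each $j$ there is a tempered distribution $\Lambda_j$ such that, for
$T\ge1$,
\[
 I\bigl((\cC_j\otimes\cC_j)K,T\bigr)
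 =\Lambda_j(K)+O\bigl(T^{-n(1-2\theta)+\epsilon}q(K)\bigr).
\]
Here the two Casimir elements act through $\omega$ and $\overline\omega$.
\end{proposition}

\begin{proof}
Suppose first that $K=\phi_1\otimes\overline{\phi_2}$. By
Lemma~\ref{lem:flat}, the theta functions that occur are smooth vectors in
$L^2(\Gamma'\backslash G_\infty)$, with Sobolev norms bounded by seminorms of
$\phi_1$ and $\phi_2$. Subtract their mean values and apply \eqref{eq:decay};
the mean values produce $\Lambda_j(K)$. For general $K$, expand in products
of Hermite functions. The coefficients decrease rapidly, and each seminorm
grows polynomially on the Hermite functions, so the estimates can be summed.
\end{proof}

\section{The oscillatory unfolding}\label{sec:unfold}

\subsection{Orbital integrals}
If $D$ is a square in $k_\infty^\times$, then $G_\infty$ acts transitively on
the level set $\Delta=D$, with finite stabilizers. The measure $dx/d\Delta$
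on this set is $G_\infty$-invariant. Since $\Delta$ has degree $4=\dim V$,
scalar multiplication carries these measures to one another. We may therefore
normalize the Haar measure so that
\begin{equation}\label{eq:haar}
 \int_{G_\infty}\Phi(g^{-1}x)\,dg=\int_{\Delta=\Delta(x)}\Phi\,\frac{dx}{d\Delta}
\end{equation}
whenever $\Delta(x)$ is such a square.

For $x=(a,b,c,d)$ put $x^T=(T^3a,Tb,c,d)$, and define
\[
 Q_\tau=ad-3\tau^2bc,\qquad Z_\tau=4ac^3+4b^3d-12\tau b^2c^2,\qquad
 \Delta_\tau=Q_\tau^2+\tau^3Z_\tau .
\]
The identity $\Delta=Q^2+4ac^3+4b^3d-12b^2c^2$ gives
$Q(x^T)=T^3Q_\tau(x)$ and $\Delta(x^T)=T^6\Delta_\tau(x)$.

Let $\cU=\{x\in V_{k_\infty}:ad\in k_\infty^\times\}$. On a compact subset of
$\cU$, and for small $\tau\ge0$, the functions
\[
 \sigma_\tau=Q_\tau\bigl(1+\tau^3Z_\tau/Q_\tau^2\bigr)^{1/2},\qquad
 \varphi_\tau=\frac{Z_\tau}{\sigma_\tau+Q_\tau}
\]
are smooth in $(\tau,x)$; the square root is the principal one at each place.
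They satisfy
\begin{equation}\label{eq:phase}
 \sigma_\tau^2=\Delta_\tau,\qquad Q(x^T)=T^3\sigma_\tau(x)-\varphi_\tau(x),
\end{equation}
and
\[
 \sigma_0=ad,\qquad \varphi_0=\frac{2b^3}a+\frac{2c^3}d .
\]
Thus, in the skew region swept out by $x^T$, the quadratic form $Q$ differs
from a square root of $\Delta$ by a bounded smooth function. For
$\Psi\in C_c^\infty(\cU)$ put
\[
 \Orb_\tau\Psi(\sigma)=\int_{\sigma_\tau=\sigma}\Psi\,\psi(-\varphi_\tau)\,
   \frac{dx}{d\Delta_\tau}\qquad(\sigma\in k_\infty^\times).
\]

\begin{lemma}\label{lem:orbital}
If $\Psi_\tau$ is a smooth family on $\cU$, then $\Orb_\tau\Psi_\tau$ is a
smooth family on $k_\infty^\times$. For every $w\in C_c^\infty(k_\infty^\times)$
there is a smooth family with $\Orb_\tau\Psi_\tau=w$ for all small $\tau$.
\end{lemma}

\begin{proof}
The functions $(a,b,c,\sigma_0)$ are coordinates on $\cU$. Hence
$(a,b,c,\sigma_\tau)$ are coordinates near any given compact subset when
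$\tau$ is small. In them the fiber measure is
$da\,db\,dc/|\partial_d\Delta_\tau|$, which proves the first assertion.
For the second, take $\eta\in C_c^\infty(k_\infty^\times\times k_\infty^2)$
of integral one, and set
\begin{equation}\label{eq:lift}
 \Psi_\tau=\eta(a,b,c)\,w(\sigma_\tau)\,\psi(\varphi_\tau)\,
   |\partial_d\Delta_\tau|
\end{equation}
on a compact neighborhood of the support of $\eta(a,b,c)w(ad)$, and
$\Psi_\tau=0$ elsewhere.
\end{proof}

\subsection{The exponential sum as a matrix coefficient}
The sum in Theorem~\ref{thm:fields}, with $X=T^{6n}$, is
\[
 S(w,T)=\sum_{D\ne0}h_\beta(D)\sum_{\sigma^2=D}\psi(\sigma)\,w(T^{-3}\sigma).
\]
For $\Psi\in\cS(V_{k_\infty})$ put
$\widehat\Psi(p,v)=\int\Psi(p,\xi)\psi(2\langle v,\xi\rangle)\,d\xi$. By the
\emph{kernel} of a smooth family $\Psi_\tau$ on $\cU$ we mean
\begin{equation}\label{eq:family-kernel}
 K_\tau(u,v)=\widehat\Psi_\tau(u+\tau*v,\,v).
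\end{equation}
The map $\tau\mapsto K_\tau$ is smooth with values in Schwartz space,
including at $\tau=0$.

\begin{proposition}\label{prop:unfold}
Let $\Psi_\tau$ be a smooth family on $\cU$ with kernel $K_\tau$. For large
$T$,
\begin{equation}\label{eq:unfold}
 S(\Orb_\tau\Psi_\tau,T)=T^{4n}I(K_\tau,T).
\end{equation}
In the coordinates \eqref{eq:siegel}, the integrand of $I(K_\tau,T)$ vanishes
unless $t^{-1}\ll T^3$. There is an exponent $A_0$, depending only on $k$,
such that $S(w_\tau,T)\ll T^{A_0}$ for every smooth family $w_\tau$.
\end{proposition}

\begin{proof}
Consider the compactly supported function
\[
 \Phi_T(x)=\Psi_\tau(\tau*p,\xi)\,\psi(Q(x)).
\]
We evaluate $\int_{\Gamma\backslash G_\infty}\sum_x\beta(x)\Phi_T(g^{-1}x)\,dg$
in two ways.

\medskip
Step 1. The substitution $x\mapsto x^T$ turns $dx/d\Delta$ into
$T^{-2n}dx/d\Delta_\tau$. By \eqref{eq:phase},
\[
 \int_{\Delta=D}\Phi_T\,\frac{dx}{d\Delta}
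 =T^{-2n}\sum_{\sigma^2=D}\psi(\sigma)\Orb_\tau\Psi_\tau(T^{-3}\sigma).
\]
On the support of $\Phi_T$ the invariant $\Delta$ is a square in
$k_\infty^\times$. Unfolding and \eqref{eq:haar} therefore show that the
integral equals $T^{-2n}S(\Orb_\tau\Psi_\tau,T)$.

\medskip
Step 2. In \eqref{eq:kernel} the two phases combine, because
$\langle u+v,\xi\rangle+\langle v-u,\xi\rangle=2\langle v,\xi\rangle$. Hence
\[
 K_{\Phi_T}(u,v)=\widehat\Psi_\tau(\tau*u+\tau*v,v)=K_\tau(\tau*u,v).
\]
By \eqref{eq:torus} this says that
$K_{\Phi_T}=T^{2n}(\omega(a(T))\otimes1)K_\tau$. Lemma~\ref{lem:factor} now
gives
\[
 \sum_x\beta(x)\Phi_T(g^{-1}x)=T^{2n}\,\Xi_{K_\tau}(ga(T),g),
\]
and \eqref{eq:unfold} follows.

\medskip
Step 3. Suppose that $\Phi_T(g^{-1}x)\ne0$, with $x\in V_\OO$ and $g$ as in
\eqref{eq:siegel}. Then $\gamma^{-1}x$ is a nonsingular vector in a fixed
lattice, so its first two coordinates are not both zero. It follows that
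$t^{-1}\ll\|a(t)^{-1}\gamma^{-1}x\|\ll T^3$. On this region the number of
contributing $x$ is bounded by a fixed power of $T$. All the integrals above
thus converge absolutely. Repeat Step~1 with $|\beta|$ in place of $\beta$,
with the characters omitted, and with \eqref{eq:lift} for a nonnegative $w$.
This bounds $\sum|h_\beta(D)|\sum_\sigma w(T^{-3}\sigma)$ by a fixed power of
$T$, which proves the last assertion.
\end{proof}

\section{Casimir operators and the proof of Theorem \ref{thm:fields}}
\label{sec:casimir}

The theta functions in \eqref{eq:unfold} need not be square integrable. The
Casimir operators remove their growth, and we now compute the effect of these
operators on the left side.

\subsection{Airy functionals}
For a quasicharacter $\chi$ of $k_\infty^\times$ and
$\phi\in C_c^\infty(k_\infty^\times\times k_\infty)$ put
\[
 \ell_\chi(\phi)=\iint\phi(a,b)\,\psi(-2b^3/a)\,\chi(a)\,da\,db .
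\]
Formulas \eqref{eq:torus} and \eqref{eq:unipotent} give
\begin{equation}\label{eq:airy}
 \ell_\chi\circ\omega(n(y))=\ell_\chi,\qquad
 \ell_\chi\circ\omega(a(T))=|T|^2\chi(T^3)\,\ell_\chi .
\end{equation}
For two such functions $\phi_1,\phi_2$ consider
\begin{equation}\label{eq:product}
 \Psi(a,b,c,d)=\phi_1(a,b)\,\overline{\phi_2(d,-c)} .
\end{equation}
These products span a dense subspace of $C_c^\infty(\cU)$. Directly from the
definitions,
\begin{equation}\label{eq:product-formulas}
 \widehat\Psi=\phi_1\otimes\overline{\cF\phi_2},\qquad
 \int\Orb_0\Psi(\sigma)\,\chi(\sigma)\,|2\sigma|\,d\sigma
 =\ell_\chi(\phi_1)\,\overline{\ell_{\overline\chi}(\phi_2)} .
\end{equation}

Write $\sigma_j$ for the image of $\sigma\in k_\infty$ under the embedding
$j$, and put
\[
 \cD_j=-3\sigma_j\frac\partial{\partial\sigma_j},\qquad P(y)=(y-2)(y-4),
\]
with Wirtinger derivatives at complex places. Then
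\begin{equation}\label{eq:euler}
 T\partial_T\,S(w,T)=S\Bigl(\sum_j\cD_jw,\,T\Bigr).
\end{equation}

\begin{lemma}\label{lem:casimir}
Let $\Psi_\tau$ be a smooth family on $\cU$ with kernel $K_\tau$. Each of
$(\cC_j\otimes1)K_\tau$ and $(1\otimes\cC_j)K_\tau$ is the kernel of a smooth
family $\Psi'_\tau$ on $\cU$ satisfying
\[
 \Orb_0\Psi_0'=P(\cD_j)\Orb_0\Psi_0 .
\]
\end{lemma}

\begin{proof}
Both operators are differential operators with polynomial coefficients.
Conjugating by the shear in \eqref{eq:family-kernel} and by the partial
Fourier transform turns them into differential operators in $x$ whose
coefficients are polynomials in $(x,\tau)$. These preserve smooth families.

It remains to compute at $\tau=0$, and we may assume that $\Psi_0$ has the
form \eqref{eq:product}. Define $z$ by
$\sigma_j\partial\chi/\partial\sigma_j=z\chi$. By \eqref{eq:airy}, the
functional $\ell_\chi$ satisfies \eqref{eq:casimir} with $\lambda=2+3z$. So
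does $\overline\phi\mapsto\overline{\ell_{\overline\chi}(\phi)}$, for the
representation $\overline\omega$. Moreover $\cF$ commutes with the Casimir
elements, by \eqref{eq:weyl}. Either operator therefore multiplies the Mellin
transform in \eqref{eq:product-formulas} by $(2+3z)(4+3z)$. Integration by
parts shows that $\cD_j$ multiplies it by $3z+6$. Since
$P(3z+6)=(2+3z)(4+3z)$, Mellin inversion finishes the proof.
\end{proof}

\subsection{The asymptotic expansion}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Put $\mu_0=n(3+2\theta)$. By an \emph{expansion} we mean a finite sum of
terms $T^i(\log T)^l$ with constant coefficients, where $i\le4n$ and $l\ge0$
are integers.

\medskip
Step 1. Given $w$, choose $\Psi_\tau$ with $\Orb_\tau\Psi_\tau=w$, and let
$K_\tau$ be its kernel. By Lemmas~\ref{lem:orbital} and~\ref{lem:casimir},
$(\cC_j\otimes\cC_j)K_\tau$ is the kernel of a family whose orbital integral
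is $P(\cD_j)^2w-\tau w'_\tau$, for some smooth family $w'_\tau$.
Propositions~\ref{prop:unfold} and~\ref{prop:mixing} give
\begin{equation}\label{eq:recursion}
 S\bigl(P(\cD_j)^2w,T\bigr)
 =T^{4n}\Lambda_j(K_\tau)+T^{-1}S(w'_\tau,T)+O(T^{\mu_0+\epsilon}).
\end{equation}
By Taylor's theorem, the first term on the right is an expansion plus $O(1)$.

\medskip
Step 2. Let $P^*$ be the characteristic polynomial of multiplication by
$y_1+\dots+y_n$ on the finite-dimensional algebra
\[
 \C[y_1,\dots,y_n]\big/\bigl(P(y_1)^2,\dots,P(y_n)^2\bigr).
\]
Its roots are integers between $2n$ and $4n$, and $P^*(\sum y_j)$ lies in the
ideal generated by the $P(y_j)^2$. By \eqref{eq:euler} and
\eqref{eq:recursion}, for every $w$ there is a smooth family $w''_\tau$ with
\begin{equation}\label{eq:ode}
 P^*(T\partial_T)S(w,T)
 =\text{expansion}+T^{-1}S(w''_\tau,T)+O(T^{\mu_0+\epsilon}).
\end{equation}

\medskip
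Step 3. Call $\mu\ge\mu_0$ \emph{good} if, for every $w$, the function
$S(w,T)$ is an expansion plus $O(T^{\mu+\epsilon})$. By
Proposition~\ref{prop:unfold} some $\mu$ is good. Suppose that $\mu$ is good,
and put $\mu'=\max(\mu-1,\mu_0)$. Expand $w''_\tau$ in $\tau$ to order
greater than $A_0$, so that the remainder contributes $O(1)$. The right side
of \eqref{eq:ode} is then an expansion plus $O(T^{\mu'+\epsilon})$.

If $(T\partial_T-\rho)f$ has this form for an integer $\rho\le4n$, then so
does $f$. To see this, integrate $\partial_T(T^{-\rho}f)$, taking the
integral of the error term from infinity if $\rho>\mu'$ and from a fixed
point otherwise. Removing the linear factors of $P^*$ one at a time shows
that $\mu'$ is good. After finitely many repetitions, $\mu_0$ is good.

Finally, $T^{4n-j}=X^{2/3-j/(6n)}$ and $T^{\mu_0}=X^{1/2+\theta/3}$. The
terms with $j\ge n$ are absorbed by the error.
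\end{proof}

\section{The rational theta function}\label{sec:rational}

For the rest of the paper $k=\Q$, $\alpha=1$ and $\beta=1$. Thus
$\Gamma=\SL_2(\Z)$, $\psi=e$ on $\R$, and $X=T^6$.

\subsection{The multiplier and the spectrum}
By \eqref{eq:kernel}, $K_\beta$ is the indicator function of the conditions
$u+v\in\widehat\Z^2$ and $v-u\in\widehat\Z\times\frac13\widehat\Z$. In other
words,
\[
 K_\beta=\sum_{\mu\in\mathcal M}
   \mathbf 1_{\mu+\widehat\Z^2}\otimes\mathbf 1_{-\mu+\widehat\Z^2},
 \qquad \mathcal M=\bigl(\tfrac12\Z\times\tfrac16\Z\bigr)/\Z^2 .
\]
Define a function with values in $\C^{\mathcal M}$ by
\[
 \Theta_\phi(g)=\Bigl(\sum_{u\in\mu+\Z^2}(\omega(g)\phi)(u)\Bigr)_{\mu\in\mathcal M}.
\]
The tensor $K_\beta$ is invariant under $\SL_2(\widehat\Z)$. Hence this group
preserves the span of the functions $\mathbf 1_{\mu+\widehat\Z^2}$, which are
orthonormal. It follows that $\Theta_\phi(\gamma g)=\varrho(\gamma)\Theta_\phi(g)$
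for a unitary representation $\varrho$ of $\Gamma$.

If $\phi$ has parity $\pm$, then $\Theta_\phi$ takes values in the
$\varrho$-stable subspace $\mathcal V^\pm$ of vectors of parity $\pm$ under
$\mu\mapsto-\mu$. When $\phi_1$ and $\phi_2$ both have parity $\pm$,
\begin{equation}\label{eq:inner}
 \Xi_{\phi_1\otimes\overline{\phi_2}}(g_1,g_2)
 =\pm\bigl(\Theta_{\phi_1}(g_1),\Theta_{\phi_2}(g_2)\bigr).
\end{equation}
For opposite parities the left side is zero. Let $\cH^-$ be the Hilbert space
of square-integrable $\varrho$-equivariant functions with values in
$\mathcal V^-$. Let $\cH^+$ be the space of those with values in
$\mathcal V^+$ which change sign under $g\mapsto-g$. The group $G_\infty$
acts on both by right translation.

\begin{lemma}\label{lem:spectrum}
The components of elements of $\cH^-$ are cuspidal functions on
$\Gamma(6)\backslash G_\infty$. The space $\cH^-$ is a direct sum of discrete
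series of even weight and of spherical principal series with real parameter
$|t|\ge1/3$. If $\phi$ is even, then $\Theta_\phi(-g)=-\Theta_\phi(g)$. Both
$\cH^+$ and $\cH^-$ are tempered.
\end{lemma}

\begin{proof}
For integers $i,l$ we have $2R_2(i/2,l/6)=4i^2+2il+l^2/3$. By
\eqref{eq:unipotent}, $\varrho(n(-2))$ multiplies the component indexed by
$\mu=(i/2,l/6)$ by $e(-l^2/3)$. If $3\mid l$, then $\mu=-\mu$ and this
component vanishes on $\mathcal V^-$. So $n(-2)$ and all its conjugates act
on $\mathcal V^-$ by the scalar $e(-1/3)$.

The matrix $u_0=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ is
one of these conjugates, and
\[
 u_0\cdot n(-2)\cdot n(1)u_0n(-1)=-1 .
\]
Hence $-1$ acts trivially. Since $-1$, $u_0$ and $n(-2)$ generate $\Gamma(2)$,
this group acts through the restriction of a cubic character of $\Gamma$.
Such a character is trivial on $\Gamma(3)$, so $\Gamma(6)$ acts trivially.

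All Fourier frequencies of an element of $\cH^-$ at the cusp $\infty$ are
congruent to $-1/6$ modulo $1/2$. In particular there is no constant term.
Thus $\cH^-$ is cuspidal and decomposes discretely. To bound its spectrum we
use the classical argument for the modular group
\cite[Chapter~11]{Iwaniec}. Let $f$ be a $\mathcal V^-$-valued Maass form of
weight zero and eigenvalue $\lambda$. The strip $\Sigma$ defined by
$|x|\le1/2$, $y\ge\sqrt3/2$ contains the standard fundamental domain and is
covered by two of its translates. Therefore
\[
 2\lambda\|f\|^2\ge\int_\Sigma|\partial_xf|^2\,dx\,dy
 \ge\Bigl(\frac{2\pi}6\Bigr)^2\int_\Sigma|f|^2\,dx\,dy
 \ge\frac{\pi^2}9\cdot\frac34\,\|f\|^2 .
\]
So $\lambda\ge\pi^2/24>1/4+1/9$.

By \eqref{eq:weyl}, $\omega(-1)$ is a scalar multiple of the parity operator.
It fixes odd functions, because $-1$ acts trivially on $\mathcal V^-$ and
$\Theta_\phi\ne0$ for some odd $\phi$. It therefore acts by $-1$ on even
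functions. Finally, every irreducible unitary representation of $\SL_2(\R)$
on which $-1$ acts nontrivially is tempered.
\end{proof}

In view of \eqref{eq:inner} and Lemma~\ref{lem:spectrum},
Proposition~\ref{prop:mixing} now holds with $\Lambda=0$ and $\theta=0$.
Theorem~\ref{thm:fields} and Taylor expansion give
\begin{equation}\label{eq:apriori}
 S(w_\tau,T)\ll T^{4+\epsilon}
\end{equation}
for every smooth family. Equation \eqref{eq:recursion} then reads
$P(T\partial_T)^2S(w,T)\ll T^{3+\epsilon}$. Integrating as before, we obtain
\begin{equation}\label{eq:log}
 S(w,T)=\bigl(A(w)\log T+A'(w)\bigr)T^4+O(T^{3+\epsilon})
\end{equation}
for certain constants $A(w)$ and $A'(w)$.

\subsection{A fixed kernel}
The next proposition removes the dependence of the kernel on $T$.

\begin{proposition}\label{prop:fixed}
Let $\Psi\in C_c^\infty(\cU)$. Suppose that $K=\widehat\Psi$ is odd in its
first variable, or lies in the image of $\cC\otimes1$. Then
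\[
 S(\Orb_0\Psi,T)=T^4I(K,T)+O(T^{2+\epsilon}).
\]
\end{proposition}

\begin{proof}
Fix a large integer $M$. Define $\Psi_\tau$ by requiring $\widehat\Psi_\tau(p,v)$
to be the Taylor polynomial of degree $M$ in $\tau$ of $K(p-\tau*v,v)$. The
coefficients of $\Psi_\tau$ are combinations of derivatives of $\Psi$, so it
is a smooth family on $\cU$. Its kernel satisfies $K_\tau=K+O(\tau^{M+1})$ in
Schwartz space.

\medskip
Step 1. We show that $\Orb_\tau\Psi_\tau$ has no linear term in $\tau$. Since
$\widehat{\partial_c\Psi}=12\pi i\,v_2\widehat\Psi$, we have, modulo $\tau^2$,
\[
 \Psi_\tau\equiv\Psi-\frac\tau{12\pi i}\,\partial_b\partial_c\Psi,\qquad
 \sigma_\tau\equiv ad,\qquad
 \varphi_\tau\equiv\varphi_0-\tau\,\frac{6b^2c^2}{ad}.
\]
The linear term is therefore
\[
 \Orb_0\Bigl(12\pi i\,\frac{b^2c^2}{ad}\,\Psi
   -\frac1{12\pi i}\,\partial_b\partial_c\Psi\Bigr).
\]
It vanishes on integrating by parts in $b$ and $c$, because
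\[
 \partial_b\partial_c\,e(-\varphi_0)
 =(12\pi i)^2\,\frac{b^2c^2}{ad}\,e(-\varphi_0).
\]
Thus $\Orb_\tau\Psi_\tau=\Orb_0\Psi+\tau^2w_\tau$ for a smooth family
$w_\tau$. By \eqref{eq:unfold} and \eqref{eq:apriori},
\[
 S(\Orb_0\Psi,T)=T^4I(K_\tau,T)+O(T^{2+\epsilon}).
\]

\medskip
Step 2. We compare $I(K_\tau,T)$ with $I(K,T)$ in the coordinates
\eqref{eq:siegel}. Where $t^{-1}\le T^4$, Lemma~\ref{lem:flat} bounds the
difference of the integrands by $T^{A-M}$, with $A$ independent of $M$. Where
$t^{-1}>T^4$, the first integrand vanishes by Proposition~\ref{prop:unfold}.
There the point $ga(T)$ has cusp parameter $O(tT)=O(t^{3/4})$. As $K$ is flat
in its first variable, Lemma~\ref{lem:flat} shows that $\Xi_K(ga(T),g)$ is
smaller than any power of $t$. For $M$ large the two integrals therefore
differ by $O(T^{-4})$.
\end{proof}

\section{The cuspidal spectrum}\label{sec:cuspidal}

For real $t$ let $\cH_t=\cH_{-t}$ be the subspace of $\cH^-$ on which
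$\cC=-1-4t^2$. We define $\cT$ to be the set of $t$ for which some
$\Theta_\phi$, with $\phi$ odd, has nonzero projection to $\cH_t$. By
Lemma~\ref{lem:spectrum}, $\cT$ is discrete, avoids $0$, and consists of
spectral parameters of Maass cusp forms on $\Gamma(6)$.

\subsection{Matrix coefficients}
The following lemma is an instance of Ratner's method \cite{Ratner}. We write
$\|\cdot\|_1$ for the $L^2$-Sobolev norm of order one.

\begin{lemma}\label{lem:ratner}
For smooth $f,f'\in\cH^-$ and $T\ge2$,
\[
 \langle a(T)f,f'\rangle=\sum_tB_t(f,f')\,T^{-1+2it}
   +O\bigl(T^{-2}\log T\,\|f\|_1\|f'\|_1\bigr).
\]
Here $B_t$ is a sesquilinear form depending only on the projections to
$\cH_t$, and $\sum_t|B_t(f,f')|\ll\|f\|_1\|f'\|_1$. Moreover
\begin{gather*}
 B_t(N_-f,f')=B_t(f,N_+f')=0,\\
 B_t(a(T)f,f')=B_t(f,a(T)^{-1}f')=T^{-1+2it}B_t(f,f')\qquad(T>0).
\end{gather*}
If $f$ is $\SO(2)$-invariant and has nonzero projection to $\cH_t$, then
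$B_t(f,f)\ne0$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to prove uniform estimates when
$f,f'$ lie in one eigenspace, on which $\cC=\nu^2-1$. Put $T=e^r$ and
$y(r)=e^r\langle a(e^r)f,f'\rangle$. From the definition of $\cC$ and the
relation $a(T)N_\pm=T^{\pm2}N_\pm a(T)$ we get
\begin{equation}\label{eq:ratner}
 y''-\nu^2y=4e^{-r}\langle a(e^r)N_+f,N_-f'\rangle=O(Le^{-r}),
 \qquad L=\|f\|_1\|f'\|_1 .
\end{equation}
Also $y(0),y'(0)\ll L$.

If $\nu=2it$ with $|t|\ge1/3$, variation of constants gives
\[
 y=B_te^{2itr}+B_{-t}e^{-2itr}+O(Le^{-r}),\qquad B_{\pm t}\ll L .
\]
For the discrete series we have $\nu\ge1$. Matrix coefficients tend to zero,
so $e^{-\nu r}(y'+\nu y)\to0$. Integrating \eqref{eq:ratner} from infinity
gives $y'+\nu y\ll Le^{-r}$, and a second integration gives
$y\ll L(1+r)e^{-r}$. This proves the expansion.

The commutation relation shows that $\langle a(T)N_-f,f'\rangle$ and
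$\langle a(T)f,N_+f'\rangle$ are $O(T^{-2})$, which gives the two vanishing
statements. Homogeneity follows by rescaling $T$. Finally, if $f\in\cH_t$ is
nonzero and $\SO(2)$-invariant, its matrix coefficient is real, so
$B_{-t}(f,f)=\overline{B_t(f,f)}$. If these vanished, the coefficient would be
$O(T^{-2})$ and hence square integrable on $G_\infty$. This is impossible in
the principal series.
\end{proof}

\subsection{Homogeneous distributions}
Put $\chi_t(a)=\sgn(a)|a|^{-1+2it/3}$.

\begin{lemma}\label{lem:distribution}
Let $t\ne0$ be real, and let $\ell$ be an odd tempered distribution on $\R^2$
with $\ell\circ N_-=0$ and $\ell\circ\omega(a(T))=T^{-1+2it}\ell$ for $T>0$.
Then the restriction of $\ell$ to $\{a\ne0\}$ is a multiple of $\ell_{\chi_t}$.
If this restriction is zero, then $\ell=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:unipotent}, $N_-$ acts as $-a\partial_b+12\pi ib^2$. On
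$\{a\ne0\}$ the distribution $e(2b^3/a)\ell$ is therefore independent of $b$.
As a distribution in $a$ it is odd and homogeneous, and comparison with
\eqref{eq:airy} shows that it is a multiple of $\chi_t$.

Suppose that $\ell$ is supported on $a=0$. Locally it is a finite sum
$\sum_{i\le i_0}\delta^{(i)}(a)\ell_i(b)$. The coefficient of
$\delta^{(i_0)}(a)$ in the equation $\ell\circ N_-=0$ gives $b^2\ell_{i_0}=0$.
By descending induction, $\ell$ vanishes wherever $b\ne0$. It is thus a
combination of derivatives of the Dirac mass at the origin. On each of these
$a(T)$ acts by a real power of $T$. Since $t\ne0$, we conclude that $\ell=0$.
\end{proof}

\begin{proposition}\label{prop:sine}
Part \textup{(i)} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
For odd $\phi_1,\phi_2\in\cS(\R^2)$ put
$b_t(\phi_1,\phi_2)=B_t(\Theta_{\phi_1},\Theta_{\cF\phi_2})$. Conjugation by
$\sw$ inverts $a(T)$ and sends $N_-$ to $-N_+$. By Lemma~\ref{lem:ratner},
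Lemma~\ref{lem:distribution} therefore applies to $b_t$ as a function of
$\phi_1$. It also applies to $\overline{b_t}$ as a function of $\phi_2$, with
$-t$ in place of $t$. Hence there is a constant $c'(t)$ such that
\begin{equation}\label{eq:residue}
 b_t(\phi_1,\phi_2)
 =c'(t)\,\ell_{\chi_t}(\phi_1)\,\overline{\ell_{\overline{\chi_t}}(\phi_2)}
\end{equation}
for odd $\phi_1,\phi_2$ compactly supported in $\{a\ne0\}$. Applying the last
assertion of that lemma in each variable in turn, we see that $c'(t)=0$ only
if $b_t$ vanishes identically.

If $t\notin\cT$, then $b_t=0$. If $t\in\cT$, the projections of the
$\Theta_\phi$ form a nonzero invariant subspace of $\cH_t$, whose closure
contains a nonzero $\SO(2)$-invariant vector. Averaging over $\SO(2)$, we find
an odd $\SO(2)$-invariant $\phi$ with nonzero projection. Then
$b_t(\phi,\cF^{-1}\phi)\ne0$ by Lemma~\ref{lem:ratner}. Thus $c'(t)\ne0$
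exactly when $t\in\cT$.

Given $W$, put $w(\sigma)=\sgn(\sigma)W(\sigma^2)$. By \eqref{eq:ON},
\begin{gather*}
 S(w,T)=6i\sum_mh(m)\sin(2\pi\sqrt m)\,W(m/X),\\
 \int w(\sigma)\chi_t(\sigma)|2\sigma|\,d\sigma
 =2\widetilde W\Bigl(\frac12+\frac{it}3\Bigr).
\end{gather*}
Take $\Psi=\Psi_0$ from \eqref{eq:lift}, with $\eta$ even in $(a,b)$ and even
in $c$. Then $\Orb_0\Psi=w$, and $\Psi$ is odd in $p$ and odd in $\xi$. For
products \eqref{eq:product} of odd functions, $I(\widehat\Psi,T)$ is computed
by \eqref{eq:inner} and Lemma~\ref{lem:ratner}, and its coefficients are given
by \eqref{eq:residue} and \eqref{eq:product-formulas}. All the estimates
involve only finitely many Schwartz seminorms. As in
Proposition~\ref{prop:mixing} they extend to our $\Psi$, and the formula for
the coefficients extends by density. Hence
\[
 I(\widehat\Psi,T)=-2\sum_{t\in\cT}c'(t)\,
   \widetilde W\Bigl(\frac12+\frac{it}3\Bigr)T^{-1+2it}+O(T^{-2}\log T),
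\]
with an absolutely convergent sum. Proposition~\ref{prop:fixed} gives the
result, with $c(t)=ic'(t)/3$.
\end{proof}

\subsection{Existence of poles}

\begin{proposition}\label{prop:gaps}
Part \textup{(ii)} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
We construct approximate eigenvectors of $\cC$ whose theta functions are not
small. For a large integer $B$ put $U_B\phi(a,b)=e(Ba)\phi(a-B,b)$.
Conjugation by $U_B$ replaces $a$ by $a+B$ and $\partial_a$ by
$\partial_a+2\pi iB$. We have
\[
 H=-2-3a\partial_a-b\partial_b,\qquad N_-=-a\partial_b+12\pi ib^2,
\]
and by \eqref{eq:weyl} $N_+$ is a linear combination of $b\partial_a$ and
$\partial_b^2$. Put $\cC_B=\cC+36\pi^2B^4$. It follows that
$U_B^{-1}\cC_BU_B$ is a differential operator with polynomial coefficients,
of degree at most three in $B$. For fixed $\phi$ and each seminorm $q$ there
is thus an exponent $A$, independent of $M$, such that
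\begin{equation}\label{eq:quasimode}
 q(\cC_B^MU_B\phi)\ll_MB^{3M+A}\qquad(M\ge0).
\end{equation}

Choose $\phi$ supported in a small neighborhood of $\mu=(0,1/6)$, with
$\phi(\mu)=1$. Let $\phi_B$ be the odd part of $U_B\phi$. Then the
$\mu$-component of $\Theta_{\phi_B}(1)$ equals $1/2$.

Suppose that $|36\pi^2B^4-1-4t^2|>B^{3+\epsilon}$ for every $t\in\cT$. On the
discrete series in $\cH^-$ we have $\cC\ge0$. So all eigenvalues of $\cC_B$
on the closed span of the odd theta functions exceed $B^{3+\epsilon}$ in
absolute value. For any fixed $Z$ in the enveloping algebra,
Lemma~\ref{lem:flat} and \eqref{eq:quasimode} give
\[
 \|Z\Theta_{\phi_B}\|\le B^{-(3+\epsilon)M}\|Z\Theta_{\cC_B^M\phi_B}\|
 \ll_MB^{A-\epsilon M}.
\]
Take $M$ large. By the Sobolev inequality $\Theta_{\phi_B}(1)\ll B^{-1}$,
which is a contradiction for large $B$.

Hence, for every large integer $B$, some $t\in\cT$ satisfies
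$t=3\pi B^2+O(B^{1+\epsilon})$. Consecutive values of $3\pi B^2$ differ by
$O(B)$, and $\epsilon$ is arbitrary.
\end{proof}

\section{The Eisenstein term and the end of the proof of Theorem \ref{thm:main}}
\label{sec:eisenstein}

Write $g=n(y)a(Y^{-1/2})k_\vartheta$, where $k_\vartheta$ is the rotation
through the angle $\vartheta$. Then $Y(g)^{-1}$ is the squared length of the
first row of $g$, and the cusp is at $Y=\infty$. On functions independent of
$y$ we have $\cC=4Y^2\partial_Y^2$.

The form $(1,0,0,1)$ has trivial stabilizer in $G_\infty$. The elements
$H,N_-,N_+$ send it to $(3,0,0,-3)$, $(0,1,0,0)$ and $(0,0,1,0)$, and at this
point $dx/d\Delta=\frac12\,da\,db\,dc$. The measure \eqref{eq:haar} is
therefore
\begin{equation}\label{eq:iwasawa}
 dg=\tfrac34\,Y^{-2}\,dy\,dY\,d\vartheta .
\end{equation}

For even $\phi\in\cS(\R^2)$ put
\[
 f_\phi(g)=(\omega(g)\phi)(0),\qquad
 J_\phi(g)=\int_{\R^2}\omega(g)\phi=c_0^{-1}f_\phi(\sw g).
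\]
Then $f_\phi(g)=Yf_\phi(k_\vartheta)$. In particular
$J_\phi(n(y))\ll(1+y^2)^{-1}q(\phi)$, so that
\[
 \mathcal J(\phi)=\int_\R J_\phi(n(y))\,dy
\]
is a continuous functional. Let $\mathbf e_0\in\C^{\mathcal M}$ be the basis
vector indexed by $0$. The proof of Lemma~\ref{lem:flat} shows that
$\Theta_\phi-f_\phi\mathbf e_0$ decreases rapidly in the cusp.

On $\cH^+$ the weights are odd, so the spectrum of $\cC$ lies in
$(-\infty,-1]\cup[3,\infty)$. We may thus define
\[
 E_\phi=\Theta_\phi-\cC^{-1}\Theta_{\cC\phi}.
\]
This is the unique function killed by $\cC$ which differs from $\Theta_\phi$
by a smooth vector of $\cH^+$. It depends continuously and equivariantly on
$\phi$. Its constant term is linear in $Y$, and so equals $f_\phi\mathbf e_0$
plus a function of $\vartheta$ alone. Denote the $\mathbf e_0$-component of
the latter by $f^\flat_\phi$.

\begin{lemma}\label{lem:scattering}
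We have $f_\phi^\flat(g)=\mathfrak S\,\mathcal J(\omega(g)\phi)$, where
\[
 \mathfrak S=\frac85\,\frac{L(1,\chi_{-3})}{L(2,\chi_{-3})}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\phi$ is $\SO(2)$-finite.

\medskip
Step 1. Let $\Gamma_\infty=\pm n(\Z)$. The Eisenstein series
\[
 E(g,z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
   f_\phi(\gamma g)\,Y(\gamma g)^{z/2}\,\varrho(\gamma)^{-1}\mathbf e_0
\]
converges for $\Re z>0$ and continues meromorphically. At a pole at $z=0$ its
leading Laurent coefficient would be a vector of $\cH^+$ killed by $\cC$. So
there is no such pole, and $E(g,0)=E_\phi(g)$ by uniqueness.

The nontrivial cosets correspond to $r\in\Q$, where the first row of $\gamma$
is proportional to $(r,1)$. If $r$ has denominator $q_r$, then
$Y(\gamma g)=q_r^{-2}Y(\sw n(r)g)$. The $\mathbf e_0$-component of
$f_\phi(\gamma g)\varrho(\gamma)^{-1}\mathbf e_0$ has the form
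$\mathfrak g(r)J_\phi(n(r)g)$, with $\mathfrak g(r)$ independent of $\phi$.
It is the leading term of that component of $\Theta_\phi(g)$ as
$Y(\gamma g)\to\infty$. Take $g=n(-r)a(T)$ and let $T\to\infty$. Then
$J_\phi(n(r)g)=T^2\int\phi$, while the component of $\Theta_\phi(g)$ is
\[
 T^{-2}\sum_{a,b\in\Z}e(-2R_r(a,b))\,
   \phi\Bigl(\frac a{T^3},\frac{b+ar}T\Bigr).
\]
This is a Riemann sum, so $\mathfrak g(r)$ is the mean value of the periodic
function $e(-2R_r(a,b))$ on $\Z^2$. It depends only on $r$ modulo $1$.
Computing the constant term of $E(g,z)$ now gives the formula of the lemma,
with
\[
 \mathfrak S=\lim_{z\to0^+}\sum_{r\in\Q/\Z}\mathfrak g(r)\,q_r^{-z}.
\]

\medskip
Step 2. By the Chinese remainder theorem this series is an Euler product. We
have
\[
 2R_r(a,b)=2r^3\Bigl(a+\frac{3b}{2r}\Bigr)^2+\frac32\,rb^2 .
\]
If $r=u/p^l$ with $p\nmid u$ and $l\ge1$, then $3/(2r)\in\Z_p$. Hence
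$\overline{\mathfrak g(r)}$ is the product of the normalized $p$-adic
quadratic Gauss sums with coefficients $2r^3$ and $3r/2$.

For $p\ge5$ this product is $\chi_{-3}(p)^lp^{-2l}$. The Euler factor is
\[
 \frac{1-\chi_{-3}(p)p^{-2-z}}{1-\chi_{-3}(p)p^{-1-z}}.
\]
For $p=3$ the two moduli are $3^{3l}$ and $3^{l-1}$, and exactly one exponent
is odd. The product is proportional to the Legendre symbol of $u$ and sums to
zero. The Euler factor is $1$.

For $p=2$ the moduli are $2^{3l-1}$ and $2^{l+1}$. The normalized Gauss sum
with coefficient $u/2^j$, $j\ge2$, is $2^{-j/2}(1+i^u)\bigl(\frac2u\bigr)^j$.
The product is therefore $(-1)^{l+1}2^{1-2l}$, and the Euler factor at $z=0$
is $1+\sum_{l\ge1}(-1)^{l+1}2^{-l}=4/3$. The factor of
$L(1,\chi_{-3})/L(2,\chi_{-3})$ at $2$ is $5/6$, and the quotient of these
two numbers is $8/5$.
\end{proof}

Put $\chi^*(a)=|a|^{-2/3}$ and
\[
 \kappa=\int_\R e(2y^3)\,dy=\frac{\Gamma(1/3)}{\sqrt3\,(4\pi)^{1/3}} .
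\]

\begin{lemma}\label{lem:limit}
For even $\phi_1,\phi_2\in C_c^\infty(\{a\ne0\})$,
\[
 \lim_{T\to\infty}I\bigl(\cC\phi_1\otimes\overline{\cF\phi_2},\,T\bigr)
 =3\,\mathfrak S\,\kappa^2\,\ell_{\chi^*}(\phi_1)\,
   \overline{\ell_{\chi^*}(\phi_2)} .
\]
\end{lemma}

\begin{proof}
Write $\phi_3=\cF\phi_2$. By \eqref{eq:inner} the integral is
$\langle a(T)\cC\Theta_{\phi_1},\Theta_{\phi_3}\rangle$. Matrix coefficients
of $\cH^+$ tend to zero, so we may replace $\Theta_{\phi_3}$ by $E_{\phi_3}$.
Since $\cC E_{\phi_3}=0$, Green's formula leaves only the boundary term at
$Y=\infty$. By \eqref{eq:iwasawa} it is
\[
 3\int_0^\pi f_{\phi_1}(k_\vartheta a(T))\,
    \overline{f^\flat_{\phi_3}(k_\vartheta)}\,d\vartheta
 =3\int_\R f_{\phi_1}(\sw n(y)a(T))\,
    \overline{f^\flat_{\phi_3}(\sw n(y))}\,dy .
\]
Now $f_{\phi_1}(\sw n(y)a(T))=c_0T^2J_{\phi_1}(n(T^2y))$, and
$f_{\phi_3}^\flat$ is bounded and continuous. The limit is therefore
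$3c_0\mathcal J(\phi_1)\overline{f^\flat_{\phi_3}(\sw)}$.

On even functions $\cF^2=1/12$, and $|c_0|^2=12$ because $\omega(\sw)$ is
unitary. Lemma~\ref{lem:scattering} gives
$f^\flat_{\phi_3}(\sw)=\frac1{12}c_0\mathfrak S\mathcal J(\phi_2)$. The limit
thus equals $3\mathfrak S\mathcal J(\phi_1)\overline{\mathcal J(\phi_2)}$.

Finally, for $\phi=\phi_1$ or $\phi_2$, formula \eqref{eq:unipotent} gives
\[
 J_\phi(n(-y))=\iint\phi(a,b)\,e(-2b^3/a)\,e\bigl(2(b-ay)^3/a\bigr)\,da\,db .
\]
The improper integral of the last factor over $y$ is $\kappa|a|^{-2/3}$, and
it converges uniformly on the support of $\phi$. Hence
$\mathcal J(\phi)=\kappa\,\ell_{\chi^*}(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) are Propositions~\ref{prop:sine} and~\ref{prop:gaps}. For
part (iii) put $w(\sigma)=W(\sigma^2)$. By \eqref{eq:ON},
\[
 S(w,T)=6\sum_mh(m)\cos(2\pi\sqrt m)\,W(m/X).
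\]
Equation \eqref{eq:log} gives an expansion of the required form, in which the
coefficient of $X^{2/3}\log X$ is $A(w)/36$. By \eqref{eq:Mellin}, the series
$\sum h(m)\cos(2\pi\sqrt m)m^{-s}$ continues to $\Re s>1/2$ with at most a
double pole at $2/3$. If $C$ denotes its coefficient of $(s-2/3)^{-2}$, then
$A(w)/36=C\,\widetilde W(2/3)$ for every $W$. It remains to find $C$, and one
choice of $W$ suffices.

Take $\Psi$ as in \eqref{eq:product}, with $\phi_1,\phi_2$ even and
$\ell_{\chi^*}(\phi_1)\ell_{\chi^*}(\phi_2)\ne0$. Then $w=\Orb_0\Psi$ is even,
and \eqref{eq:product-formulas} gives
\[
 \ell_{\chi^*}(\phi_1)\overline{\ell_{\chi^*}(\phi_2)}=2\widetilde W(2/3).
\]
The main term of \eqref{eq:log} may be differentiated, since \eqref{eq:log}
also holds for $\cD w$ and we can integrate \eqref{eq:euler}. As $P(4)=0$ and
$P'(4)=2$, we obtain
\[
 S(P(\cD)w,T)=2A(w)\,T^4+O(T^{3+\epsilon}).
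\]
By Lemma~\ref{lem:casimir}, replacing $\phi_1$ by $\cC\phi_1$ replaces $w$ by
$P(\cD)w$. Proposition~\ref{prop:fixed} and Lemma~\ref{lem:limit} therefore
give $2A(w)=6\,\mathfrak S\kappa^2\,\widetilde W(2/3)$. We conclude that
\[
 C=\frac{\mathfrak S\kappa^2}{12}
  =\frac{2\,\Gamma(1/3)^2}{45\,(4\pi)^{2/3}}\,
   \frac{L(1,\chi_{-3})}{L(2,\chi_{-3})}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} V.~Blomer and F.~Brumley, \emph{On the Ramanujan conjecture over
number fields}, Ann. of Math. \textbf{174} (2011), 581--605.

\bibitem{BD} J.-L.~Brylinski and P.~Deligne, \emph{Central extensions of
reductive groups by $K_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{CES} \emph{Cubic exponential sums over number fields: first moment
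and sign changes}, preprint, arXiv:2612.29720.

\bibitem{Folland} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space},
Princeton University Press, 1989.

\bibitem{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{Cubic
correspondences arising from $G_2$}, Amer. J. Math. \textbf{119} (1997),
251--335.

\bibitem{Hough} R.~Hough, \emph{Maass form twisted Shintani
$\mathscr L$-functions}, Proc. Amer. Math. Soc. \textbf{145} (2017);
arXiv:1606.00461.

\bibitem{HL} R.~Hough and E.~H.~Lee, \emph{Subconvexity of Shintani's zeta
function}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{Iwaniec} H.~Iwaniec, \emph{Spectral Methods of Automorphic Forms},
second edition, American Mathematical Society, 2002.

\bibitem{KP1} J.~Kaczorowski and A.~Perelli, \emph{Twists and resonance of
$L$-functions, I}, J. Eur. Math. Soc. \textbf{18} (2016); arXiv:1304.4734.

\bibitem{KP2} J.~Kaczorowski and A.~Perelli, \emph{Twists and resonance of
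$L$-functions, II}, Int. Math. Res. Not. (2016); arXiv:1507.07177.

\bibitem{LT} E.~H.~Lee and R.~Takloo-Bighash, \emph{Automorphic form twisted
Shintani zeta functions over number fields}, arXiv:2410.11166.

\bibitem{LT2} E.~H.~Lee and R.~Takloo-Bighash, \emph{Automorphic form twisted
Shintani zeta functions over number fields II: Eisenstein series},
arXiv:2611.36525.

\bibitem{MR} Z.~Mao and S.~Rallis, \emph{On a cubic lifting}, Israel J. Math.
\textbf{112} (1999).

\bibitem{Motohashi} Y.~Motohashi, \emph{An explicit formula for the fourth
power mean of the Riemann zeta-function}, Acta Math. \textbf{170} (1993),
181--220.

\bibitem{Nakagawa} J.~Nakagawa, \emph{On the relations among the class
numbers of binary cubic forms}, Invent. Math. \textbf{134} (1998), 101--138.

\bibitem{Ratner} M.~Ratner, \emph{The rate of mixing for geodesic and
horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.

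\bibitem{Shintani} T.~Shintani, \emph{On Dirichlet series whose coefficients
are class numbers of integral binary cubic forms}, J. Math. Soc. Japan
\textbf{24} (1972), 132--188.

\bibitem{Venkatesh} A.~Venkatesh, \emph{Sparse equidistribution problems,
period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

\bibitem{Weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires},
Acta Math. \textbf{111} (1964), 143--211.

\bibitem{Wright} D.~J.~Wright, \emph{The adelic zeta function associated to
the space of binary cubic forms. I. Global theory}, Math. Ann. \textbf{270}
(1985), 503--534.

\end{thebibliography}
\end{document}
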